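\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Brd}{Brd}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\hK}{\widehat K}
\newcommand{\hD}{\widehat D}
\newcommand{\cO}{\mathcal O}

\begin{document}
\title[Stability of Henselian discrete valued fields]{A short proof of the
stability criterion for Henselian discrete valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a Henselian discrete valued field $K$ whose residue field $\hK$ has
characteristic $p>0$. Chipchakov proved that $K$ has Brauer $p$-dimension at
most $1$ exactly when $\hK$ is $p$-quasilocal and $[\hK:\hK^p]\le p$. We give
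a short proof of this theorem, the same in equal and in mixed characteristic.
Its main step bounds the exponent of a division algebra from below by
computing one determinant on a lattice in an exterior power. When
$[\hK:\hK^p]\le p$, this gives formulae for the degree and the exponent of
every $p$-primary central division $K$-algebra, tame or wild.
\end{abstract}

\maketitle

\section{Introduction}

For a field $E$, write $\Br(E)$ for the Brauer group, $s(E)$ for the class of
finite-dimensional central simple $E$-algebras, and $d(E)$ for the class of
division algebras among them. The exponent $\exp(D)$ of an algebra
$D\in d(E)$ divides its degree $\deg(D)$, and primary decomposition lets one
compare these numbers one prime at a time (see \cite{P}, Sect.~14.4). Given a
prime $p$, the Brauer $p$-dimension $\Brd_p(E)$ is the least $r\ge0$ such that
$\deg(D)\mid\exp(D)^r$ for all $D\in d(E)$ of $p$-power degree; it is infinite
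if there is no such $r$. Thus $\Brd_p(E)=0$ says that the $p$-component
$\Br(E)_p$ is trivial. One calls $E$ stable if $\Brd_p(E)\le1$ for all $p$.
Local and global fields are the classical examples.

Suppose that $(K,v)$ is a Henselian discrete valued field (an HDV-field) with
residue field $\hK$. For $p\ne{\rm char}(\hK)$, the $p$-primary division
algebras over $K$ have inertial splitting fields, and their degrees and
exponents can be computed over $\hK$ (see \cite{JW}, Sect.~5). For
$p={\rm char}(\hK)$ and $\hK$ imperfect, there are also wild algebras, which
no inertial extension splits. These have been studied through Kato's
filtration of the Brauer group \cite{Ka,Ya,PS,BH,Zh} and, when
${\rm char}(K)=p$, through computations with skew Laurent series \cite{Zheg}.
Chipchakov \cite{Ch} completed the description of stable HDV-fields by finding
when $\Brd_p(K)\le1$ for $p={\rm char}(\hK)$.

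The purpose of this paper is to prove his theorem by a direct argument, which
treats tame and wild algebras of all $p$-power degrees at once. If
$D\in d(K)$ has degree $n$ and exponent $m$, then the multiplicative monoid of
$D$ acts on a $K$-form of the $m$-th exterior power of an $n$-dimensional
space. A uniformizer of $D$ carries a suitable lattice of this space to a
sublattice of known colength. The residue ring of $D$ imposes a divisibility
condition on that colength, and this forces $m$ to be large.

\section{Statements of the main results}

A field $E$ is \emph{$p$-quasilocal} if every cyclic extension of $E$ of
degree $p$ embeds in (equivalently, splits) every algebra in $d(E)$ of degree
$p$. The condition is vacuous if $\Brd_p(E)=0$, or if $E$ coincides with its
maximal $p$-extension $E(p)$. A field $E$ of characteristic $p$ is
\emph{almost perfect} if $[E:E^p]\le p$. The result to be proved is
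Theorem~2.3 of \cite{Ch}.

\begin{theo}[Chipchakov]\label{main}
Suppose that $(K,v)$ is an {\rm HDV}-field and ${\rm char}(\hK)=p>0$.

{\rm (a)} $\Brd_p(K)\le1$ if and only if $\hK$ is almost perfect and
$p$-quasilocal.

{\rm (b)} $\Brd_p(K)=0$ if and only if $\hK$ is perfect and $\hK(p)=\hK$.
\end{theo}

The proof in \cite{Ch} obtains necessity from \cite{Ch3} and \cite{Ch8}. For
sufficiency it reduces to exponent $p$, using that certain extensions of $\hK$
remain $p$-quasilocal. It then reduces to degree $p^2$ by a theorem of
Merkurjev, and examines the algebras of that degree case by case. The case of
a purely inseparable residue field is quoted from Yamazaki \cite{Ya},
Proposition~2.1. Another approach to the wild classes of order $p$ is Kato's
lemma that they have index $p$ when $K$ is complete and $[\hK:\hK^p]=p$
(\cite{Ka}, Sect.~4, Lemma~5; see \cite{Zh} for generalizations). That lemma
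depends on the filtration of $\Br(K)$ by symbols.

None of these results is used below. Sufficiency is instead read off from the
following formulae, in which $\beta_Z$ denotes the image of a Brauer class
$\beta$ under scalar extension to $Z$, and $e(D/K)$ is the ramification index.

\begin{theo}\label{formula}
Suppose that $(K,v)$ is an {\rm HDV}-field and $\hK$ is almost perfect of
characteristic $p>0$. Let $D\in d(K)$ have $p$-power degree, let $Z$ be the
centre of its residue division ring $\hD$, and put $c=[Z:\hK]$. Then
$[\hD]=\beta_Z$ for some $\beta\in\Br(\hK)_p$, and
\[
e(D/K)=c,\qquad \deg(D)=c\cdot\exp(\beta_Z),\qquad
\exp(D)=\lcm\bigl(c,\exp(\beta)\bigr).
\]
\end{theo}

For separable $Z/\hK$ these are classical formulae, going back to Witt and
Nakayama (see \cite{JW}, Sect.~5). The point is that separability is not
needed. The main ingredient is Lemma~\ref{key}, which we have not met
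elsewhere. It is a wild counterpart of the Platonov--Yanchevskii bound for the
exponent (\cite{JW}, Corollary~6.10). The exterior powers that it uses are
standard (\cite{KMRT}, Sects.~3.A and 10.A), and so is the idea of exploiting
the $p$-adic values of their dimensions (see, e.g., \cite{AW}).

The other steps adapt known ideas, and we include their proofs. Twisting by an
inertial algebra occurs in \cite{JW}, Sect.~6, and in one of the cases of
\cite{Ch}. Lemma~\ref{normal}(b) is essentially contained in \cite{Ch3},
Theorem~4.1. The algebras that prove necessity are those of \cite{Ch3},
Proposition~2.1, and \cite{Ch8}, Lemma~3.6. The totally ramified extension
needed for the latter is constructed here in a few lines, by means of the
Artin--Schreier equations of MacKenzie and Whaples \cite{MW}.

From now on, $(K,v)$ is an HDV-field with ${\rm char}(\hK)=p>0$ and
$v(K)=\mathbb Z$, and $t\in K$ has value $1$. The valuation ring of a valued
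field or division algebra $L$ is $O_L$, and $\hat x$ is the residue class of
$x\in O_L$. An order in a $K$-algebra is an $O_K$-subalgebra that is finitely
generated as a module and spans the algebra over $K$. Brauer groups are
additive, ${}_c\Br(E)$ is the subgroup of $\Br(E)$ killed by $c$, and
$\Br(Z/E)$ is the kernel of $\Br(E)\to\Br(Z)$. Cyclic algebras are denoted as
in \cite{P}, Sect.~15.1.

Section~3 collects the facts we need on orders and on almost perfect fields.
Both theorems are proved in Section~4, and Section~5 draws two further
consequences.

\section{Preliminaries}

Let $D\in d(K)$ have degree $n$. As $v$ is Henselian, it extends to $D$ by the
formula $v(x)=v(\Nrd(x))/n$, and $O_D$ is the set of elements of $D$ integral
over $O_K$ (see \cite{TW}, Ch.~1). Hence $v(D)=\frac1e\mathbb Z$, where
$e=e(D/K)$ divides $n$. If $\pi$ is a uniformizer of $D$, that is,
$v(\pi)=1/e$, then $\pi O_D=O_D\pi$ is the maximal ideal of $O_D$, and
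$\pi^eO_D=tO_D$. We shall use the following standard facts.

\medskip\noindent
(3.1) (a) $O_D$ is an order, and $n^2=e\,[\hD:\hK]$.

(b) For $x\in O_D$, the reduction of the reduced characteristic polynomial of
$x$ is a power of the minimal polynomial of $\hat x$ over $\hK$. In
particular, $[\hK(\hat x):\hK]$ divides $n$.

(c) The centre $Z$ of $\hD$ is normal over $\hK$, and $\Aut(Z/\hK)$ is
generated by the automorphism induced by conjugation by $\pi$.

\medskip\noindent
Indeed, the reduced trace form is nondegenerate and integral on $O_D$, so
$O_D$ is finitely generated. Filtering $O_D/tO_D$ by the powers of $\pi$ then
gives (a). For (b), the reduced characteristic polynomial is a power of an
irreducible polynomial, and by Hensel's lemma so is its reduction. Statement
(c) is \cite{JW}, Proposition~1.7. We also need inertial lifts (\cite{JW},
Theorem~2.8, and \cite{TW}, Theorem~A.23):

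\medskip\noindent
(3.2) For each $\widetilde B\in d(\hK)$ there is $B\in d(K)$ of the same
degree and exponent with $O_B/tO_B\cong\widetilde B$. For each cyclic
extension $\widetilde L/\hK$ there is a cyclic extension $L/K$ of the same
degree with $O_L/tO_L\cong\widetilde L$.

\medskip
The first lemma recognizes a division algebra from an order.

\begin{lemm}\label{order}
Let $\cO$ be an order in $A\in s(K)$. Suppose that $\pi\in\cO$ satisfies
$\pi\cO=\cO\pi$ and $\pi^e\cO=t\cO$ for some $e\ge1$, and that
$\cO/\pi\cO\cong M_r(\Delta)$ for a division $\hK$-algebra $\Delta$. Then
$A\cong M_r(D_0)$, where $D_0\in d(K)$ and $\hD_0\cong\Delta$.
\end{lemm}

\begin{proof}
The hypotheses show that $\pi\in A^*$ and that $\pi\cO$ is the Jacobson
radical of $\cO$. If $r=1$, every nonzero element of $A$ is therefore of the
form $\pi^ju$ with $j\in\mathbb Z$ and $u\in\cO^*$. So $A$ is a division
algebra. Units of $\cO$ have value $0$ and $v(\pi)>0$, whence $O_A=\cO$ and
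$\widehat A\cong\Delta$.

In general, idempotents lift from $\cO/\pi\cO$ to $\cO$ because $O_K$ is
Henselian. Hence $\cO=M_r(\cO_0)$ with $\cO_0$ local (\cite{Lam},
Theorem~23.10), and by the Krull--Schmidt theorem any two systems of
$r\times r$ matrix units of $\cO$ are conjugate under $\cO^*$. Apply this to
the given system and its conjugate by $\pi$. After multiplying $\pi$ by a
unit, we may assume that it commutes with the matrix units, so that
$\pi\in\cO_0$. The case $r=1$ now applies to $\cO_0$.
\end{proof}

The other two lemmas concern the residue field.

\begin{lemm}\label{almost}
Let $F$ be an almost perfect field of characteristic $p$, and $q$ a power of
$p$.

{\rm (a)} Finite extensions of $F$ are simple and almost perfect. A purely
inseparable extension of degree $q$ equals $F^{1/q}$.

{\rm (b)} The map $\Br(F)\to\Br(F^{1/q})$ is surjective, with kernel
${}_q\Br(F)$. Consequently $\Brd_p(F)\le1$, and $\Br(F)_p=0$ if $F$ is
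perfect.
\end{lemm}

\begin{proof}
(a) If $L/F$ is finite, then $[L:F]=[L^p:F^p]$, so $[L:L^p]=[F:F^p]$. A purely
inseparable extension of degree $q>1$ lies in $F^{1/q}$, and
$[F^{1/q}:F]\le q$. It therefore equals $F^{1/q}=F(a^{1/q})$, for any
$a\in F\setminus F^p$. Applying this over the separable closure of $F$ in $L$,
we see that $L/F$ is generated by a separable element and one other element.
Such an extension is simple.

(b) Surjectivity is the Albert--Hochschild theorem, which holds for all purely
inseparable extensions (\cite{S}, Ch.~II, 2.2). Following the map by the
isomorphism induced by $F^{1/q}\to F$, $y\mapsto y^q$, raises cocycles to the
$q$-th power. This gives the kernel. In particular, a class of exponent $q$ is
split by $F^{1/q}$, which has degree at most $q$ over $F$ and equals $F$ if
$F$ is perfect.
\end{proof}

\begin{lemm}\label{normal}
Let $F$ be almost perfect of characteristic $p$, and let $Z/F$ be a normal
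extension of $p$-power degree $c$ whose automorphism group is cyclic, with
generator $\sigma$.

{\rm (a)} Every class in $\Br(Z)$ fixed by $\sigma$ comes from $\Br(F)$.

{\rm (b)} If $F$ is $p$-quasilocal, then $\Br(Z/F)={}_c\Br(F)$.
\end{lemm}

\begin{proof}
The fixed field of $\sigma$ is purely inseparable over $F$, say of degree $q$.
So it is $F^{1/q}$, which is isomorphic to $F$, and $Z$ is cyclic of degree
$c/q$ over it. By Lemma~\ref{almost}(b), it is enough to prove both assertions
when $Z/F$ is cyclic, with group $G=\langle\sigma\rangle$.

(a) The Hochschild--Serre sequence $\Br(F)\to\Br(Z)^G\to H^3(G,Z^*)$ is exact,
and $H^3(G,Z^*)\cong H^1(G,Z^*)=0$ since $G$ is cyclic.

(b) Clearly $c$ kills $\Br(Z/F)$. We prove by induction on $c$ that $Z$ splits
each $\beta\in{}_c\Br(F)$, the case $c=1$ being trivial. By induction, the
subextension $Z_1$ of degree $c/p$ splits $p\beta$. So, for some $b\in F^*$,
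\[
p\beta=[(Z_1/F,\sigma,b)]=p\,[(Z/F,\sigma,b)].
\]
The class $\beta-[(Z/F,\sigma,b)]$ is killed by $p$, so its index divides $p$
by Lemma~\ref{almost}(b). As $F$ is $p$-quasilocal, it is split by the
subextension of $Z/F$ of degree $p$. Hence $Z$ splits $\beta$.
\end{proof}

\section{Proof of the main theorem}

We begin with the lower bound for the exponent. It holds whether or not $\hK$
is almost perfect.

\begin{lemm}\label{key}
Let $D\in d(K)$ have $p$-power degree $n$, exponent $m$ and ramification index
$e$. Let $x\in O_D$ and $g=[\hK(\hat x):\hK]$. Then $eg$ divides $mn$.
\end{lemm}

\begin{proof}
Identify $D\otimes_KK_{\rm sep}$ with $\End(U)$, where $U=K_{\rm sep}^n$. The
permutations $\tau$ of the factors of $U^{\otimes m}$ belong to
$D^{\otimes m}\subset\End(U^{\otimes m})$. Indeed, by the Skolem--Noether
theorem each Galois automorphism acts on $D\otimes_KK_{\rm sep}$ as the
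entrywise action followed by conjugation by some matrix $h$, while $\tau$ has
entries $0,1$ and commutes with $h^{\otimes m}$. Thus
$s=\sum_\tau\sgn(\tau)\tau$ lies in $D^{\otimes m}$.

Since $m[D]=0$, we have $D^{\otimes m}=\End_K(W)$ for a $K$-vector space $W$.
Put $V=sW$. For $y$ in $D$ or in the polynomial ring $D[T]$, the element
$y^{\otimes m}$ commutes with $s$. Let $\rho(y)$ be its restriction to $V$ or
to $V[T]$, respectively. Over $K_{\rm sep}$, the module $W$ becomes
$U^{\otimes m}$, the subspace $V$ becomes $sU^{\otimes m}\cong\bigwedge^mU$
(in any characteristic), and $\rho(y)$ becomes $\bigwedge^my$. Therefore
\[
\det\rho(y)=\Nrd(y)^N,\qquad N=\binom{n-1}{m-1}.
\]
Here $p\nmid N$: as $n$ is a power of $p$, we have
$(1+X)^{n-1}\equiv(1+X)^{-1}$ modulo $(p,X^n)$, so $N\equiv\pm1\pmod p$.

Let $\pi$ be a uniformizer of $D$, and let $\Omega$ be the order
$O_D^{\otimes m}$ of $D^{\otimes m}$. Then
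$\pi^{\otimes m}\Omega=\Omega\pi^{\otimes m}$. Fix $w\in W\setminus\{0\}$ and
consider the full lattices
\[
\Lambda=V\cap\Omega w,\qquad
\Lambda'=\rho(\pi)\Lambda=V\cap\Omega\pi^{\otimes m}w
\]
of $V$. We have $\Lambda'\subset\Lambda$, and
\begin{equation}\label{length}
{\rm length}_{O_K}(\Lambda/\Lambda')=v(\det\rho(\pi))=Nn/e.
\end{equation}

The polynomial $(T-x)^{\otimes m}$ is monic of degree $m$. Its coefficients
lie in $\Omega$ and commute with $s$, so they preserve both $\Lambda$ and
$\Lambda'$. They therefore act on the $\hK$-vector spaces
\[
Q_j=(t^j\Lambda+\Lambda')/(t^{j+1}\Lambda+\Lambda'),\qquad j\ge0,
\]
and multiplication by $t^j$ makes $Q_j$ a quotient of $\Lambda/t\Lambda$,
compatibly with this action. Hence the determinant of $\rho(T-x)$ on $Q_j[T]$
is a monic polynomial of degree $m\dim Q_j$ that divides its determinant on
$(\Lambda/t\Lambda)[T]$. The latter is the reduction of $\Nrd(T-x)^N$. By
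(3.1)(b), it is a power of the minimal polynomial of $\hat x$, which is
irreducible of degree $g$. Thus $g$ divides $m\dim Q_j$.

Summing over $j$ and using \eqref{length}, we find that $g$ divides $mNn/e$.
Since $g$ is a power of $p$ by (3.1)(b), and $p\nmid N$, it divides $mn/e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
Put $n=\deg(D)$, $e=e(D/K)$ and $d=\deg(\hD)$. By (3.1)(a) we have
$n^2=ecd^2$, so $c$ and $d$ are powers of $p$. Conjugation by a uniformizer
$\pi$ of $D$ induces an automorphism of $\hD$, whose restriction to $Z$
generates $\Aut(Z/\hK)$ by (3.1)(c). This generator therefore fixes $[\hD]$.
Lemma~\ref{normal}(a) gives $\beta\in\Br(\hK)$ with $\beta_Z=[\hD]$. The class
$\beta$ is $p$-primary because $cd\beta=0$, and $d=\exp(\beta_Z)$ by
Lemma~\ref{almost} applied to $Z$.

Let $B$ be an inertial lift of the division algebra of class $-\beta$, and let
$b=\deg(B)$. The order $\cO=O_D\otimes_{O_K}O_B$ of $D\otimes_KB$ satisfies
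$\pi\cO=\cO\pi$, $\pi^e\cO=t\cO$ and
\[
\cO/\pi\cO\cong\hD\otimes_Z(Z\otimes_{\hK}\widehat B)\cong M_{db}(Z).
\]
By Lemma~\ref{order}, $[D]+[B]=[D_0]$, where $D_0\in d(K)$ has degree
$n_0=n/d$ and residue field $Z$. Now $n_0^2=e(D_0/K)\,c$, and both factors on
the right divide $n_0$; for $c$ this follows from (3.1)(b), as $Z/\hK$ is
simple. Hence $n_0=c$. It follows that $n=cd$ and $e=c$, which are the first
two formulae.

A maximal subfield of $\hD$ has degree $cd=n$ over $\hK$, and it is a simple
extension $\hK(\hat x)$. Lemma~\ref{key} with $g=n$ shows that $c=e$ divides
$\exp(D)$. On the other hand $c[D_0]=0$, so $m[D]=-m[B]$ for every multiple
$m$ of $c$. Thus $\exp(D)$ is the least positive multiple of $c$ that kills
$[B]$. Since $\exp(B)=\exp(\beta)$, this is the third formula.
\end{proof}

The next lemma supplies the algebras that prove necessity.

\begin{lemm}\label{examples}
{\rm (a)} If $\hK(p)\ne\hK$, then $d(K)$ contains an algebra of degree $p$. If
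$\hK$ is not $p$-quasilocal, it contains one of degree $p^2$ and exponent $p$.

{\rm (b)} If $\hK$ is imperfect, then $d(K)$ contains an algebra of degree
$p$. If $\hK$ is not almost perfect, it contains one of degree $p^2$, exponent
$p$ and ramification index $p^2$.
\end{lemm}

\begin{proof}
(a) Let $\widetilde L/\hK$ be cyclic of degree $p$, with inertial lift $L$.
The algebra $C=(L/K,\sigma,t)$ is generated by $L$ and an element $\pi$ that
normalizes $L$ and satisfies $\pi^p=t$. Its order
$\cO=\bigoplus_{i<p}O_L\pi^i$ has $\cO/\pi\cO\cong\widetilde L$, so
$C\in d(K)$ by Lemma~\ref{order}. If $\hK$ is not $p$-quasilocal, choose
$\widetilde L$ and $\widetilde B\in d(\hK)$ of degree $p$ such that
$\widetilde L\otimes_{\hK}\widetilde B$ is a division algebra. Let $B$ be an
inertial lift of $\widetilde B$. Lemma~\ref{order}, applied to
$\cO\otimes_{O_K}O_B$, gives $C\otimes_KB\in d(K)$. This algebra has degree
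$p^2$ and exponent $p$.

(b) Take $a\in O_K$ with $\hat a\notin\hK^p$, and define $L_i=K(\theta_i)$,
$i=1,2$, by
\[
\theta_1^p-\theta_1=1/t,\qquad \theta_2^p-\theta_2=a^p/t.
\]
Then $v(\theta_i)=-1/p$, so $L_i/K$ is totally ramified of degree $p$.
Substituting $\theta_i+Y$ for $\theta_i$ in its equation gives
\[
Y^p-Y+\sum_{0<j<p}\binom pj\theta_i^{p-j}Y^j=0.
\]
As $v(p)\ge1$ (with $v(p)=\infty$ if ${\rm char}(K)=p$), all coefficients in
the sum have positive value. By Hensel's lemma this equation has $p$ distinct
roots in $L_i$. So $L_i/K$ is cyclic; let $\sigma_i$ generate its group.

Put $M=L_1L_2$ and $\theta=\theta_2-a\theta_1$. The difference
$\theta^p-(\theta_2^p-a^p\theta_1^p)$ has value at least $v(p)-1\ge0$, and
therefore
\[
\theta^p-\theta\equiv(a-a^p)\theta_1\pmod{O_M}.
\]
The right side has value $-1/p$, because $\hat a\notin\mathbb F_p$. Hence
$v(\theta)=-1/p^2$, and $M\cong L_1\otimes_KL_2$ is totally ramified of degree
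$p^2$.

If $\hK$ is not almost perfect, choose $b\in O_K$ with
$\hat b\notin\hK^p(\hat a)$, and let
\[
A=(L_1/K,\sigma_1,a)\otimes_K(L_2/K,\sigma_2,b)
=\bigoplus_{0\le i,j<p}My^iz^j.
\]
Here $y$ and $z$ commute, normalize $M$, and satisfy $y^p=a$, $z^p=b$. Put
$\cO=\bigoplus O_My^iz^j$ and let $\pi$ be a uniformizer of $M$. Since
$K$-automorphisms of $M$ preserve $v$, the set $\cO$ is an order with
$\pi\cO=\cO\pi$ and $\pi^{p^2}\cO=t\cO$. Since $\widehat M=\hK$, we have
\[
\cO/\pi\cO\cong\hK[X,Y]/(X^p-\hat a,\ Y^p-\hat b),
\]
which is a field. By Lemma~\ref{order}, $A\in d(K)$. It has degree $p^2$ and
exponent $p$, and $e(A/K)=p^2$ because $A$ contains $M$. Finally, assuming
only that $\hK$ is imperfect, the same argument with $L_1$ in place of $M$ and
the field $\hK[X]/(X^p-\hat a)$ shows that $(L_1/K,\sigma_1,a)\in d(K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In both parts, the conditions on $\hK$ are necessary by Lemma~\ref{examples}.
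For the converses, let $\hK$ be almost perfect, take $D\in d(K)$ of $p$-power
degree, and let $Z$, $c$, $\beta$ be as in Theorem~\ref{formula}.

(a) If $\hK$ is $p$-quasilocal, then (3.1)(c) and Lemma~\ref{normal}(b) show
that, for an integer $j$, we have $j\beta_Z=0$ exactly when $jc\beta=0$. Hence
\[
\deg(D)=c\cdot\exp(\beta_Z)=\lcm\bigl(c,\exp(\beta)\bigr)=\exp(D).
\]

(b) If $\hK$ is perfect, then $\beta=0$ by Lemma~\ref{almost}(b), and $Z/\hK$
is a cyclic $p$-extension by (3.1)(c). If also $\hK(p)=\hK$, then $c=1$, and
so $\deg(D)=1$.
\end{proof}

\section{HDV-fields with almost perfect residue fields}

Theorem~\ref{formula} does not require $\hK$ to be $p$-quasilocal, so it also
covers the remaining almost perfect residue fields. Part (a) below is
Corollary~2.4 of \cite{Ch}, where the upper bound is taken from \cite{PS}.

\begin{coro}
{\rm (a)} If $\hK$ is almost perfect but not $p$-quasilocal, then
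$\Brd_p(K)=2$.

{\rm (b)} The field $\hK$ is almost perfect if and only if $e(D/K)$ divides
$\exp(D)$ for every $D\in d(K)$ of $p$-power degree.
\end{coro}

\begin{proof}
Suppose that $\hK$ is almost perfect. By Theorem~\ref{formula}, both
$c=e(D/K)$ and $\exp(\beta_Z)$ divide $\exp(D)$, and their product is
$\deg(D)$. This proves $\Brd_p(K)\le2$ and one implication in (b). The lower
bound in (a) and the other implication in (b) follow from
Lemma~\ref{examples}.
\end{proof}

\end{document}
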